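\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{exx}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\caps}[1]{\textup{\textsc{#1}}}
\newcommand{\up}{\upshape}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gu}{\mathfrak{g}}
\newcommand{\ho}{\mathfrak{h}}
\newcommand{\ko}{\mathfrak{k}}
\newcommand{\mo}{\mathfrak{m}}
\newcommand{\orb}{\mathcal{O}}
\newcommand{\Om}{\Omega}
\newcommand{\lam}{\lambda}
\newcommand{\spr}[1]{/\!\!/_{#1}}
\newcommand{\sporb}{/\!\!/_{\mathcal{O}}}
\newcommand{\pair}[1]{\langle #1\rangle}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\SO}{\mathrm{SO}}
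\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ann}{Ann}
\DeclareMathOperator{\Lie}{Lie}

\title[Cotangent bundle reduction for arbitrary proper actions]
{Singular Cotangent Bundle Reduction\\ for Arbitrary Proper Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Cotangent bundle reduction, singular reduction, Whitney
stratifications, Calogero-Moser systems}
\subjclass[2020]{53D20, 58A35}

\begin{document}

\begin{abstract}
We give a bundle picture, with a formula for the reduced symplectic form,
for the symplectic quotient of a cotangent bundle by any proper lifted
action at any coadjoint orbit. The quotient is a fiber bundle over a whole
tubular neighborhood of each stratum $B$ of the orbit space, with base
$T^*B$. It has a canonical Whitney stratification all of whose strata fiber
over such cotangent bundles. On the other hand, we show that the known
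decomposition into seams is in general neither Whitney nor conical. This
settles a question left open by Perlmutter, Rodr\'{\i}guez-Olmos and
Sousa-Dias. For Abelian groups we decide exactly when the seams have these
properties. As an application we include collisions in the phase space of
spin Calogero-Moser systems.
\end{abstract}
\maketitle

\section{Introduction}

Let $Q$ be a manifold with a proper action of a Lie group $G$, and let
$\mu:T^*Q\to\gu^*$ be the momentum map of the lifted action. For a coadjoint
orbit $\orb$ we study the reduced phase space together with its projection
to the orbit space,
\[
 \pi: P:=T^*Q\sporb G=\mu^{-1}(\orb)/G\longrightarrow Q/G .
\]
If all isotropy groups in $Q$ are conjugate to one group $H$, then
Hochgerner \cite[Theorem 5.6]{Hoc04} realizes $P$ as a bundle over
$T^*(Q/G)$ with fiber $\orb\spr{0}H$ and computes its symplectic form. This
extends the theorem of Marsden and Perlmutter \cite{MP00} on free actions.
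The case of several orbit types, and especially the way in which the parts
of $P$ over the different orbit types fit together, is left as a problem in
\cite[Remark 4.5]{Hoc04}. In this paper we impose no condition on the orbit
types and none on $\orb$.

Let $B$ be a connected orbit type stratum of $Q/G$, with isotropy group $H$
and normal representation $N$, and let $U\subset Q$ be an invariant tubular
neighborhood of the preimage of $B$. Our first main result
(Theorem~\ref{thm:main}) is that a principal connection $A$ over $B$ yields
a fiber bundle
\[
 F=(\orb\times T^*N)\spr{0}H\hookrightarrow \pi^{-1}(U/G)
 \longrightarrow T^*B,
\]
and that the reduced form on each symplectic stratum is given by
\[
 \Om^B-d\pair{\Phi,A}+\sigma^F .
\]
Here $\sigma^F$ is the reduced form of the fiber and $\Phi$ is an explicit
momentum map. The sets $\pi^{-1}(U/G)$ are open and cover $P$, and $N=0$ is
the case treated in \cite{Hoc04}. The stratum $B$ cannot be replaced by all
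of $Q/G$. Indeed, $\pi$ is locally trivial, compatibly with the symplectic
strata, at a point of its image if and only if $N=0$ there
(Theorem~\ref{thm:sharp}). Nevertheless, every connected symplectic stratum
of $P$ has an open dense subset that consists of strata of
$T^*Q_{(H)}\sporb G$ for one orbit type $(H)$, and we determine which of
these strata occur (Theorem~\ref{thm:dense}).

The second main result concerns the way the parts fit together. The natural
decomposition of $P$ records the isotropy class of a covector and that of
its foot point. We call its connected pieces seams. At zero momentum it was
introduced by Perlmutter, Rodr\'{\i}guez-Olmos and Sousa-Dias \cite{PRS07},
who proved that the pieces are coisotropic in the symplectic strata. In
their introduction they leave open whether the decomposition is conical or
satisfies the Whitney conditions. We show that both properties fail, already
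for the circle acting on $\C^2$ with weights $1$ and $2$, and also for the
spatial four body problem (Example~\ref{ex:four}). For Abelian $G$ we prove
that each of the two properties is equivalent to the following condition on
the slice representations: no weight of infinite order is an integral
combination of the other weights (Theorem~\ref{thm:abelian}). For all $G$,
$Q$ and $\orb$ there is a substitute. The seams have a canonical refinement
which is a Whitney stratification, and each of its strata is a smooth fiber
bundle over some $T^*B$ (Theorem~\ref{thm:whitney}). We do not classify the
non-Abelian actions for which the refinement is unnecessary.

The single orbit type theory was developed further by Hochgerner and Rainer
\cite{HR05}, Perlmutter and Rodr\'{\i}guez-Olmos \cite{PR08}, and Hochgerner
\cite{Hoc06}. The last paper uses minimal coupling with gauge group
$N_G(H)/H$. Our proof of Theorem~\ref{thm:main} applies this idea, which
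goes back to Sternberg \cite{Ste77} and Weinstein \cite{Wei78}, to the
larger structure group found by Davis \cite{Dav78}. Several orbit types at
zero momentum are treated in \cite{PRS07} and later by Diez and Rudolph
\cite{DR20}; see also Ross \cite{Ros26}. Local normal forms are due to
Schmah \cite{Sch07} and, for general momenta, to Rodr\'{\i}guez-Olmos and
Teixid\'o-Rom\'an \cite{RT14}. Our Proposition~\ref{prop:nf} is a version of
these on the reduced space.

The closest work for general momenta is the thesis of Teixid\'o-Rom\'an
\cite{Tei15}. As stated in its abstract, it gives a Whitney stratification
of the projection of a momentum level to the base, and it refines the
symplectic strata into fibered pieces with presymplectic forms of constant
rank, one of which is open and dense. Thus
Proposition~\ref{prop:pieces}(1) and the density assertion of
Theorem~\ref{thm:dense} overlap with that thesis, and we do not claim them
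as new. Theorems~\ref{thm:main} and \ref{thm:whitney} concern open subsets
of $P$, which meet several pieces at once, and the Whitney conditions in $P$
itself. The procedure that produces the canonical refinement is Mather's
\cite{Mat73}.

In Section~\ref{sec:cms} we return to the spin Calogero-Moser systems of
\cite{AKLM03,Hoc04} and remove the assumption that the momentum level
contains only regular configurations.

\section{Preliminaries and notation}\label{sec:prel}

Manifolds and Lie groups are smooth and second countable, and $Q$ has pure
dimension. Submanifolds may have components of different dimensions. We
write $G_x$ for an isotropy group, $(H)$ for the conjugacy class of $H$ in
$G$, $Q_{(H)}$ for the set of points with isotropy group in $(H)$, and $Q^H$
for the fixed point set. The normalizer of $H$ in $G$ is $N_G(H)$. The
Liouville form of $T^*Q$ is $\theta^Q$, and $\Om^Q=-d\theta^Q$. We use the
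Slice Theorem and its standard consequences \cite{DK00} without comment.

A compact Lie group is not isomorphic to a proper closed subgroup of itself.
Hence, for an action of a compact subgroup $K\subset G$, the partitions by
$K$-conjugacy and by $G$-conjugacy of isotropy groups have the same
connected components.

Let a compact group $H$ act orthogonally on a vector space $N$. The slice at
$v\in N$ is $N_v:=(\ho.v)^\perp$. The normal space of the orbit type
submanifold through $v$ is the orthogonal complement of $(N_v)^{H_v}$ in
$N_v$. The vector $v$ is \caps{principal} if $H_v$ acts trivially on $N_v$.
Principal vectors are dense. The momentum map of $T^*N=N\times N^*$ is
\[
 J:N\times N^*\to\ho^*,\qquad \pair{J(v,w),Y}=\pair{w,Y.v}.
\]

\section{Singular symplectic reduction}\label{sec:red}

We give $\orb$ its topology as a homogeneous space, so that it need not be
locally closed in $\gu^*$. Its positive Kirillov-Kostant-Souriau form is
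denoted by $\Om^{\orb}$. The inclusion $\orb\to\gu^*$ is a momentum map for
this form. We define
\[
 P=T^*Q\sporb G:=\{(x,\lam)\in T^*Q\times\orb:\mu(x)=\lam\}/G .
\]
This is the quotient at zero of $(T^*Q\times\orb,\Om^Q-\Om^{\orb})$. A
function on a symplectic quotient is \caps{smooth} if it is locally induced
by an invariant smooth function on the unreduced manifold. A
\caps{diffeomorphism} is a homeomorphism under which the smooth functions
correspond. We need two known results; see \cite{SL91,BL97,OR04}.

\begin{theorem}[Symplectic strata]\label{thm:SL}
Consider a proper Hamiltonian $G$-action with equivariant momentum map. The
points of isotropy class $(L)$ in the zero level form a submanifold. Its
quotient by $G$ is a manifold, to which the restricted two-form descends as
a symplectic form. If the isotropy group of $x$ is $L$, the dimension of
this quotient at $[x]$ is the dimension at $x$ of the fixed point set of
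$L$, minus $2\dim N_G(L)/L$.
\end{theorem}

\begin{theorem}[Marle-Guillemin-Sternberg normal form]\label{thm:MGS}
Consider a Hamiltonian action of a compact group $H$ whose equivariant
momentum map vanishes at a point with isotropy group $K$. Let $(W,\omega^W)$
be the symplectic slice there, with quadratic momentum map $J_W$, and split
$\ho^*=\ko^*\oplus\mo^*$ invariantly under $K$. Then an invariant
neighborhood of the orbit is equivariantly diffeomorphic to a neighborhood
of the zero section in $H\times_K(\mo^*\times W)$. The given point becomes
$[e,0,0]$, the momentum map becomes $[h,\nu,u]\mapsto\Ad^*(h)(\nu+J_W(u))$,
and the symplectic form pulls back to $\omega^W$ under
$(\nu,u)\mapsto[e,\nu,u]$.
\end{theorem}

We denote the symplectic strata of $P$ by $(P_{(L)},\sigma)$. The
\caps{type} of the class of a covector $x\in T_q^*Q$ is the pair
\[
 t([x]):=\big((G_q),(G_x)\big).
\]
Its first entry is the \caps{foot type}. A \caps{seam} is a connected
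component of a level set of $t$. For $\orb=\{0\}$ the seams are the
connected components of the pieces of the coisotropic decomposition of
\cite{PRS07}, where the word seam is reserved for the pieces with
$(G_q)\neq(G_x)$.

\section{The bundle picture}\label{sec:bun}

Fix an invariant Riemannian metric on $Q$. Let $B$ be a connected component
of $Q_{(H)}/G$, let $d=\dim B$, and let $Q_B\subset Q$ be the preimage of
$B$. Let $E\to Q_B$ be the normal bundle. Choose $q_0\in Q_B$ with
$G_{q_0}=H$, and denote by $\rho:H\to\mathrm{O}(N)$ the representation on
$N:=E_{q_0}$. Then $N^H=0$.

The submanifold $Q_B$ is closed in an invariant open subset of $Q$. By the
equivariant tubular neighborhood theorem \cite{Kan07} there is therefore an
equivariant diffeomorphism from $E$ onto an open neighborhood $U$ of $Q_B$
which is the identity on $Q_B$. We identify $U$ with $E$. Put
\begin{gather*}
 X:=G\times_HN,\qquad \Gamma:=\widetilde\Gamma/H,\\
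 \widetilde\Gamma:=\{(n,a)\in N_G(H)\times\mathrm{O}(N):
 a\rho(h)a^{-1}=\rho(nhn^{-1})\text{ for all }h\in H\},
\end{gather*}
where $H$ is embedded as the closed normal subgroup of all $(h,\rho(h))$.
The Lie group $\Gamma$ acts on $X$ by $(n,a).[g,v]=[gn^{-1},av]$, and this
action commutes with that of $G$. A \caps{frame} is a pair $(q,\varphi)$
where $q\in Q_B$, $G_q=H$, and $\varphi:N\to E_q$ is an $H$-equivariant
isometric isomorphism. Let $\Fr$ be the set of frames. For compact $G$ the
following construction is that of \cite{Dav78}.

\begin{lemma}\label{lem:frames}
The map $\Fr\to B$ is a principal $\Gamma$-bundle, and
$((q,\varphi),[g,v])\mapsto g.\varphi(v)$ induces a $G$-equivariant
diffeomorphism $\Fr\times_\Gamma X\cong U$.
\end{lemma}

\begin{proof}
The manifold $Q_B^H$ is a principal $N_G(H)/H$-bundle over $B$. The
restriction of $E$ to it is a Euclidean $H$-vector bundle over a base with
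trivial action, and so it is locally trivial as such. Thus the set of
$q\in Q_B^H$ with $E_q\cong N$ is open and closed, and $\Fr$ is a smooth
bundle over this set. Local sections of $Q_B^H\to B$ over connected sets,
and their translates by $N_G(H)$, show that the image of $\Fr$ in $B$ is
open and closed. Hence $\Fr\to B$ is a surjective submersion.

Let $\widetilde\Gamma$ act from the right by
$(q,\varphi).(n,a)=(n^{-1}q,n^{-1}\circ\varphi\circ a)$. The stabilizer of
every frame is $H$. Two frames $(q,\varphi)$ and $(n^{-1}q,\varphi')$ over
the same point of $B$ differ by $(n,\varphi^{-1}\circ n\circ\varphi')$. So
$\Gamma$ acts simply transitively on the fibers. The evaluation map factors
through $\Fr\times_\Gamma X$. Each frame identifies $X$ with $E|G.q$, and a
local section of $\Fr$ over $D\subset B$ identifies $D\times X$ with the
part $U_D$ of $U$ over $D$, as vector bundles over $D\times G/H$.
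\end{proof}

Let $\Phi:T^*X\to\Lie(\Gamma)^*$ be the momentum map of the lifted
$\Gamma$-action. It is $G$-invariant, and the momentum map of $G$ is
$\Gamma$-invariant. So $\Phi$ and the $\Gamma$-action descend to
\[
 F:=T^*X\sporb G,
\]
and $\Gamma$ acts on $F$ by type preserving diffeomorphisms.

\begin{lemma}\label{lem:fiber}
There is a diffeomorphism
\[
 F\cong\{(\lam,v,w)\in\orb\times N\times N^*:\lam|\ho=J(v,w)\}/H
  =(\orb\times T^*N)\spr{0}H
\]
under which the reduced form $\sigma^F$ is induced by $\Om^N-\Om^{\orb}$.
The point $[\lam,v,w]$ has type $((H_v),(H_\lam\cap H_v\cap H_w))$. Moreover,
\[
 (n,a).[\lam,v,w]=[\Ad^*(n)\lam,av,w\circ a^{-1}],\qquad
 \pair{\Phi[\lam,v,w],(Y,c)}=\pair{w,cv}-\pair{\lam,Y}
\]
for $(n,a)\in\widetilde\Gamma$ and $(Y,c)\in\Lie(\widetilde\Gamma)$.
\end{lemma}

\begin{proof}
We argue as in \cite{Sch07,Hoc04}. Trivialize $T^*G$ by left translations.
Covectors on $X$ correspond to $H$-orbits of those covectors $(g,\lam,v,w)$
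on $G\times N$ which annihilate the $H$-orbits, that is, which satisfy
$\lam|\ho=J(v,w)$. The Liouville form is
$\pair{\lam,g^{-1}dg}+\pair{w,dv}$, and the $G$-momentum is $\Ad^*(g)\lam$.
Dividing by $G$ amounts to setting $g=e$. This gives the description of $F$,
of its smooth functions, of $\sigma^F$, and of the types. The last two
formulas are those for the cotangent lift of $(g,v)\mapsto(gn^{-1},av)$.
\end{proof}

Take a section of $\Fr$ over a coordinate patch $D\cong\R^d$. Then
$U_D\cong\R^d\times X$, and the part of $P$ over $U_D/G=\R^d\times N/H$ is
$T^*\R^d\times F$ with the product form. The points over $B$ are those with
$v=0$. In particular, $B$ meets $\pi(P)$ if and only if
$\orb\cap\ann\ho\ne\emptyset$.

Fix $\lam\in\orb\cap\ann\ho$, put $K:=H_\lam$, and let $W$ be the symplectic
slice at $\lam$ for the $H$-action on $(\orb,-\Om^{\orb})$.

\begin{proposition}[Normal form]\label{prop:nf}
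An open subset of $P$ is diffeomorphic, and symplectomorphic on strata, to
an open subset of
\[
 T^*\R^d\times
 \{(u,v,w)\in W\times N\times N^*:J_W(u)+J(v,w)|\ko=0\}/K .
\]
The latter subset contains all points with $v=0$ and $u$ near $0$, and
$[\lam,0,w]\in F$ corresponds to $[0,0,w]$. In these coordinates
\[
 \pi(s,\eta,[u,v,w])=(s,H.v),\qquad
 t(s,\eta,[u,v,w])=((H_v),(K_u\cap K_v\cap K_w)).
\]
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:MGS} to $(\orb,-\Om^{\orb})$ at $\lam$. The momentum
map is $\lam'\mapsto-\lam'|\ho$. For $\lam'=[e,\nu,u]$ the equation of
Lemma~\ref{lem:fiber} reads $\nu+J_W(u)+J(v,w)=0$, and the remaining
symmetry group is $K$. The $\ko^*$-component is the stated equation. The
$\mo^*$-component expresses $\nu$ as a smooth $K$-equivariant function of
$(v,w)$ that vanishes for $v=0$. Eliminating $\nu$ therefore changes neither
the smooth functions nor the isotropy groups. Finally, $\Om^N-\Om^{\orb}$
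pulls back to $\Om^N+\omega^W$.
\end{proof}

Every point of $P$ occurs as $(s,\eta,[0,0,w])$ in such a normal form. We
first use it to show that the hypothesis of \cite{Hoc04} is necessary for a
bundle picture over $Q/G$. Call $\pi$ \caps{trivial at} $b\in Q/G$ if there
are a neighborhood $V$ of $b$ and a homeomorphism
$\pi^{-1}(V)\to V\times\pi^{-1}(b)$ over $V$ which, for every $(L)$, maps
$\pi^{-1}(V)\cap P_{(L)}$ onto $V\times(\pi^{-1}(b)\cap P_{(L)})$.

\begin{theorem}[Obstruction]\label{thm:sharp}
Let $b\in B\cap\pi(P)$. Then $\pi$ is trivial at $b$ if and only if $N=0$.
\end{theorem}

\begin{proof}
If $N=0$, then $B$ is open in $Q/G$ and $T^*\R^d\times F\to\R^d$ is a
trivialization.

Conversely, let a trivialization be given. We may assume that it is the
identity over $b$. Take a normal form with $b=(0,0)$, and let
$x=(0,0,[0,0,0])$. Near $x$ the stratum $P_{(K)}$ is the vector space
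\[
 \R^d\times(\R^d)^*\times W^K\times N^K\times(N^*)^K .
\]
By a box we mean a product of small open balls about the origin in these
five factors. The fiber $\pi^{-1}(b)\cap P_{(K)}$ is given near $x$ by $s=0$
and $v=0$. So $x$ has arbitrarily small contractible neighborhoods $C'$ in
this fiber. Using the trivialization we find boxes $U_1,U_2$ and a
neighborhood $V'$ of $b$ with
\[
 U_1\subset V'\times C'\subset U_2 .
\]
The projection of a product is open, so $\pi(U_1)$ is a neighborhood of $b$.
It thus contains a point $(0,H.v)$ with $v\in N^K$ principal.

The set $C:=H.v\cap N^K$ is the fixed point set of $K$ in $H.v$, hence a
nonempty compact manifold without boundary. Since $H$ acts orthogonally, the
fiber of each $U_i$ over $(0,H.v)$ is the product of $C$ with a convex set.
The inclusion of the first fiber in the second is therefore a homotopy
equivalence. It factors through $C'$. So $C$ is contractible, and
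consequently $C=\{v\}$.

Let $v'$ minimize $\pair{v,\cdot}$ on $H.v$. Then $v\perp\ho.v'$, or
equivalently $v'\in N_v$. As $v$ is principal, $v'$ is fixed by
$H_v\supset K$. Hence $v'\in C$ and $v'=v$. This means
$\pair{v,h.v}\geq|v|^2$ for all $h\in H$, so $v\in N^H=0$. Thus $0$ is
principal, and $N=N^H=0$.
\end{proof}

\section{Gauged cotangent bundle reduction}\label{sec:gauged}

We keep the notation of Section~\ref{sec:bun} and choose a principal
connection form $A\in\Om^1(\Fr;\Lie(\Gamma))$. This is an ordinary
connection, so it always exists. Let $\tau:\Fr\to B$ be the projection, and
let $\Fr^\sharp:=\Fr\times_BT^*B$ be the pulled back principal bundle over
$T^*B$. Pullbacks of forms along obvious projections are not indicated.

\subsection{Weinstein realization of $T^*U$}
Let $(f,\eta)\in\Fr^\sharp$ and $\xi\in T_y^*X$. Consider the covector
\begin{equation}\label{eq:cov}
 \big(\tau^*\eta+\pair{\Phi(\xi),A_f},\ \xi\big)\in
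 T^*_{(f,y)}(\Fr\times X).
\end{equation}
The group $\Gamma$ acts on $\Fr\times X$ by
$\gamma.(f,y)=(f\gamma^{-1},\gamma y)$. On the generator of
$Y\in\Lie(\Gamma)$ the covector takes the value
$-\pair{\Phi(\xi),Y}+\pair{\Phi(\xi),Y}=0$. Hence it is the pullback of a
unique covector $\Psi(f,\eta,\xi)$ at $[f,y]\in U$.

\begin{proposition}\label{prop:W}
The map $\Psi$ induces a $G$-equivariant diffeomorphism
$\Fr^\sharp\times_\Gamma T^*X\cong T^*U$. The $G$-momentum of
$\Psi(f,\eta,\xi)$ equals that of $\xi$, and
\[
 \Psi^*\theta^Q=\theta^B+\pair{\Phi,A}+\theta^X .
\]
\end{proposition}

\begin{proof}
A covector $(\beta,\xi)$ on $\Fr\times X$ annihilates the $\Gamma$-orbit if
and only if $\beta-\pair{\Phi(\xi),A}$ vanishes on the vertical space of
$\Fr$. In that case this difference is $\tau^*\eta$ for a unique $\eta$.
Thus \eqref{eq:cov} is a diffeomorphism from $\Fr^\sharp\times T^*X$ onto
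the annihilator of the $\Gamma$-orbits. It is $\Gamma$-equivariant because
$A$ and $\Phi$ are, and it is $G$-equivariant because $\Phi$ is
$G$-invariant. The action of $\Gamma$ on $\Fr\times X$ is free and proper.
So the quotient of the annihilator is $T^*U$, and $\theta^Q$ pulls back to
the restriction of the Liouville form of $T^*(\Fr\times X)$. By
\eqref{eq:cov} this is the asserted one-form. The group $G$ acts only on the
factor $X$, which gives the claim about momenta.
\end{proof}

\subsection{The reduced phase space}

\begin{theorem}[Gauged symplectic reduction]\label{thm:main}
Let $G$ act properly on $Q$, let $\orb$ be any coadjoint orbit, and let $B$
be any connected orbit type stratum of $Q/G$. Choose $U$ and $A$ as above.
Then the open set $P_U:=\pi^{-1}(U/G)$ has the following description.
\begin{enumerate}[\up (1)]
\item There is an identification $P_U\cong\Fr^\sharp\times_\Gamma F$. Thus
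\[
 F=(\orb\times T^*N)\spr{0}H\hookrightarrow P_U
 \overset{\chi}{\longrightarrow}T^*B
\]
is a fiber bundle with structure group $\Gamma$ whose local trivializations
are diffeomorphisms.
\item The type of $[f,\eta,z]$ is the type of $z\in F$. With
$U/G=\Fr\times_\Gamma(N/H)$ we have $\pi[f,\eta,[\lam,v,w]]=[f,H.v]$. In
particular, $\pi^{-1}(B)$ is the subbundle with fiber
$((\orb\cap\ann\ho)\times N^*)/H$.
\item For every $(L)$ the manifold
$P_U\cap P_{(L)}=\Fr^\sharp\times_\Gamma F_{(L)}$ is a smooth symplectic
fiber bundle over $T^*B$. The reduced form $\sigma$ is determined by its
pullback to $\Fr^\sharp\times F_{(L)}$, which is
\begin{equation}\label{eq:form}
 \Om^B-d\pair{\Phi,A}+\sigma^F .
\end{equation}
\end{enumerate}
\end{theorem}

\begin{proof}
Assertions (1) and (2). Let $Z\subset T^*X\times\orb$ be the level set with
$Z/G=F$. By Proposition~\ref{prop:W} the corresponding level set in
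$T^*U\times\orb$ is $\Fr^\sharp\times_\Gamma Z$, with $G$ acting on $Z$
only. Dividing by $G$ gives the identification. A section of $\Fr$ over
$D\subset B$ turns $\Psi$ into a $G$-equivariant diffeomorphism
$T^*D\times T^*X\to T^*U_D$. It preserves momenta and covers
$D\times X\cong U_D$. So the induced trivialization of $P_U$ is a
diffeomorphism, it preserves both entries of the type, and $\pi$ has the
stated form.

Assertion (3). By (2) the identification restricts to the strata. By
Proposition~\ref{prop:W} the form $\Om^Q-\Om^{\orb}$ pulls back to
\[
 \Om^B-d\pair{\Phi,A}+(\Om^X-\Om^{\orb})
\]
on $\Fr^\sharp\times Z_{(L)}$. This is also the pullback of \eqref{eq:form}
along the surjective submersion
$\Fr^\sharp\times Z_{(L)}\to\Fr^\sharp\times F_{(L)}$. The claim now follows
from Theorem~\ref{thm:SL}.
\end{proof}

If $Q=Q_B$, then $N=0$, $\Gamma=N_G(H)/H$, $F=\orb\spr{0}H$ and $P_U=P$. We
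then recover \cite[Theorem 5.6]{Hoc04} in the form given in \cite{Hoc06}.

\subsection{The symplectic strata}
Restriction of covectors to $Q_B$ preserves momenta. It defines a map
\[
 r:\pi^{-1}(B)\longrightarrow P_B:=T^*Q_B\sporb G
\]
onto a space of the kind described in \cite{Hoc04}. Let $(R,\sigma^R)$ be a
connected component of a symplectic stratum of $P_B$. It is a bundle over
$T^*B$, so it contains the class of a covector at $q_0$. Let
$\lam\in\orb\cap\ann\ho$ be the momentum of this covector, and let $K$ and
$W$ be as in Proposition~\ref{prop:nf}. Put
$R_{(L)}:=r^{-1}(R)\cap P_{(L)}$. As $B$, $R$ and $(L)$ vary, these sets
partition $P$.

\begin{proposition}\label{prop:pieces}
\begin{enumerate}[\up (1)]
\item The set $R_{(L)}$ is a submanifold of $P_{(L)}$ on which $\sigma$
restricts to $r^*\sigma^R$. The map $r:R_{(L)}\to R$ is a smooth fiber
bundle with fiber $\{w\in N^*:K_w\in(L)\}/K$.
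\item Consider a point of $R_{(L)}$ with fiber coordinate $[\lam,0,w]$ and
$K_w=L$. At this point $R_{(L)}$ is coisotropic in $P_{(L)}$ if and only if
$W^L=W^K$. It has codimension zero if and only if $N^L=0$, and then $w=0$
and $L=K$.
\end{enumerate}
\end{proposition}

\begin{proof}
Assertion (1). In the normal form, $\pi^{-1}(B)$ is given by $v=0$ and
$J_W(u)=0$. The map $r$ forgets $w$, and the restricted covector has
isotropy group $K_u$. So $R$ is given by $u\in W^K$, and over an open subset
of $R$ the map $r$ is the projection
\[
 T^*\R^d\times W^K\times N^*/K\longrightarrow T^*\R^d\times W^K .
\]
The isotropy group of a point on the left is $K_w$, and $\Om^N$ vanishes on
$\{v=0\}$. Such charts exist at all points of the connected manifold $R$,
and (1) follows.

Assertion (2). Let $\ell=\dim N_K(L)/L$. The fiber in (1) has dimension
$e=\dim N^L-\ell$ at the given point. This is also the dimension of the
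kernel of $\sigma|R_{(L)}$. By Theorem~\ref{thm:SL} and (1),
\[
 \dim P_{(L)}=2d+\dim W^L+2e,\qquad \dim R_{(L)}=2d+\dim W^K+e .
\]
So the codimension is $e+\dim W^L-\dim W^K$. It equals the dimension of the
kernel exactly when $W^L=W^K$. If the codimension vanishes, then $e=0$. This
forces $w=0$, since otherwise the ray through $w$ gives a nonconstant curve
in the fiber. Hence $L=K$, $\ell=0$ and $N^L=0$. Conversely, $N^L=0$ implies
$w=0$, $L=K$ and $e=0$.
\end{proof}

The case $L=K$ of (1) is the bundle property conjectured in
\cite[Remark 4.5]{Hoc04}. For $\orb=\{0\}$ we have $W=0$, and (2) gives the
coisotropy theorem of \cite{PRS07}. For other orbits coisotropy can fail;
see Example~\ref{ex:sing}.

\begin{theorem}[Generic part of a stratum]\label{thm:dense}
Let $S$ be a connected component of a symplectic stratum of $P$. Then there
is a unique orbit type $(H)$ of $Q$ such that the points of foot type $(H)$
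form an open dense subset of $S$. The map $r$ identifies this subset
symplectically with a union of connected strata $R$ of
$T^*Q_{(H)}\sporb G$. A stratum $R$ occurs in this way, for some $S$, if and
only if $N^K=0$.
\end{theorem}

\begin{proof}
Call $[x]\in P$ generic if $G_x$ fixes no nonzero vector normal to the orbit
type submanifold at the foot point of $x$. The number $\dim N^K$ is the
fiber dimension of $R_{(K)}\to R$, so it is constant along $R$. By
Proposition~\ref{prop:pieces} the set of generic points is the union of the
$R_{(K)}$ with $N^K=0$. Each of these is open in its symplectic stratum and
is mapped symplectomorphically onto $R$ by $r$. The other points of $S$ lie
in countably many submanifolds of positive codimension. So the generic
points are open and dense in $S$. It remains to show that they are exactly
the points of $S$ of one foot type.

Take a normal form at an arbitrary point of $S$, with foot isotropy group
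$H$ and isotropy group $L$. The nearby points of $S$ have representatives
$(u,v,w)$ with isotropy group equal to $L$. In particular $v\in N^L$. By
Section~\ref{sec:prel} such a point is generic if and only if
\begin{equation}\label{eq:gen}
 (N_v)^L=(N_v)^{H_v}.
\end{equation}
Suppose that $v,v'\in N^L$ both satisfy \eqref{eq:gen}. Let $v''$ maximize
$\pair{\cdot,v}$ on $N_H(L).v'\subset N^L$. For $Y\in\ho$ let $\bar Y$ be
the average of $\Ad(l)Y$ over $l\in L$. Then $\exp(\R\bar Y)\subset N_H(L)$.
Since $v$ and $v''$ are fixed by $L$, we get
\[
 \pair{Y.v'',v}=\pair{\bar Y.v'',v}=0 .
\]
So $v''\in(N_v)^L$, and \eqref{eq:gen} gives $H_v\subset H_{v''}$. Thus
$H_v$ is conjugate to a subgroup of $H_{v'}$. By symmetry the two groups are
conjugate.

Hence every point of $S$ has a neighborhood in which all generic points have
the same foot type. By density and connectedness all generic points of $S$
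have the same foot type. Suppose finally that the center of the normal form
has this foot type. Then a nearby generic point has $H_v=H$, so $v=0$. Now
\eqref{eq:gen} says $N^L=N^H=0$, so the center is generic.
\end{proof}

\section{Whitney stratifications}\label{sec:whitney}

\subsection{The canonical stratification}
Take a normal form and generators of the algebra of $K$-invariant
polynomials on $W\times N\times N^*$. By Schwarz's theorem \cite{Sch75}
every smooth invariant function is a smooth function of these generators. So
they give a diffeomorphism from a neighborhood of a given point of $P$ onto
a locally closed semialgebraic subset of some $\R^m$. We call this a
\caps{chart}. A representation of a compact group has finitely many orbit
type sets, and they are semialgebraic. By Proposition~\ref{prop:nf} and the
Tarski-Seidenberg theorem, $t$ has finitely many level sets in a chart, and
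they are semialgebraic.

Let $M',M$ be disjoint submanifolds of $\R^m$. Recall that $M'$ is
\caps{(b)-regular} over $M$ at $y\in M$ if the following holds. Whenever
$y_i'\in M'$ and $y_i\in M$ tend to $y$, and both the secant lines through
$y_i,y_i'$ and the spaces $T_{y_i'}M'$ converge, the first limit lies in the
second. This condition and the notion of a submanifold of $P$ do not depend
on the chart. Indeed, if $i$ and $j$ are smooth embeddings of an open subset
of $P$, then locally $(i,j)$ differs from $(i,0)$ by an ambient
diffeomorphism $(y,z)\mapsto(y,z+\psi(y))$, and likewise from $(0,j)$. A
\caps{Whitney stratification} is a locally finite partition into connected
submanifolds which are pairwise (b)-regular.

We use the following theorems of {\L}ojasiewicz, Whitney, Thom and Mather;
see \cite[Chapters I, II]{GWPL76} and \cite{Mat73}. Smooth and analytic
semialgebraic submanifolds are the same \cite[Section 8.1]{BCR98}.
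\begin{enumerate}
\item[(F1)] In a semialgebraic set of dimension at most $k$, the points near
which the set is not a smooth $k$-dimensional submanifold form a
semialgebraic set of dimension less than $k$.
\item[(F2)] If $M'$ and $M$ are disjoint semialgebraic submanifolds of pure
dimension, the points of $M$ at which $M'$ is not (b)-regular over $M$ form
a semialgebraic set of dimension less than $\dim M$.
\item[(F3)] A Whitney stratification of a locally closed set is
\caps{conical}: each point has a neighborhood that is homeomorphic,
compatibly with the strata, to the product of a ball in its stratum with a
cone. A stratum which meets the closure of another stratum is contained in
that closure and has smaller dimension.
\end{enumerate}

\begin{theorem}[Canonical stratification]\label{thm:whitney}
For every proper action and every coadjoint orbit, $P$ has a Whitney
stratification which depends on no choices and has the following properties.
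\begin{enumerate}[\up (1)]
\item It is conical and satisfies the frontier condition.
\item Each stratum lies in a seam. The strata equal the seams if and only if
the seams form a Whitney stratification.
\item For all $B$, $U$ and $A$ as in Theorem~\ref{thm:main}, each stratum
that meets $P_U$ meets it in a smooth subbundle of $\chi:P_U\to T^*B$. In
particular, every stratum is a smooth fiber bundle over $T^*B$, where $B$ is
its image under $\pi$.
\end{enumerate}
\end{theorem}

\begin{proof}
Following \cite{Mat73} we define closed sets $P^k$ by descending induction.
Start with $P^k=P$ for any $k\ge2\dim Q$. Let $M^k$ be the set of points of
$P^k$ that have an open neighborhood in $P^k$
\begin{enumerate}[\up (i)]
\item which is a submanifold of dimension $k$,
\item on which $t$ is constant, and
\item over which each $M^j$ with $j>k$ is (b)-regular.
\end{enumerate}
Put $P^{k-1}:=P^k\setminus M^k$. The strata are the connected components of
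the sets $M^k$. The conditions are local and involve only the smooth
structure and $t$. Hence every type preserving diffeomorphism between open
subsets of $P$ preserves the sets $M^k$.

We claim that in each chart $P^k$ is semialgebraic of dimension at most $k$.
This holds at the start, since the symplectic strata have dimension at most
$2\dim Q$. Assume it for $k$ and all larger indices. Then $M^k$ is obtained
from $P^k$ in three steps. First remove the set described in (F1). From the
remaining manifold remove the relative boundaries of the level sets of $t$.
Then remove the closures of the sets described in (F2) for $M'=M^j$, $j>k$.
All removed sets are semialgebraic of dimension less than $k$, which proves
the claim. In particular $P^{-1}=\emptyset$. A semialgebraic set has
finitely many components, so the partition is locally finite. By (iii) it is
a Whitney stratification.

Assertion (1). Apply (F3) in charts. It gives the conical structure. It also
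shows that the points of a stratum which lie in the closure of another
stratum form an open set. This set is closed as well, and strata are
connected.

Assertion (2). The first statement follows from (ii). Suppose that the seams
form a Whitney stratification, and assume inductively that $M^j$ is the
union of the $j$-dimensional seams for all $j>k$. By (F3) the
$k$-dimensional seams are open in $P^k$, and so they lie in $M^k$.
Conversely, a point of $M^k$ lies on a connected $k$-dimensional manifold of
constant type. So its seam has dimension at least $k$, and hence exactly
$k$. Thus the strata are the seams. The other implication is clear.

Assertion (3). The construction applies to $F=T^*X\sporb G$ and gives sets
$M^k(F)$. They are $\Gamma$-invariant, because $\Gamma$ acts by type
preserving diffeomorphisms. Let $T$ be a manifold of dimension $2d$. A set
$T\times Y$ is a submanifold if and only if $Y$ is one. Further,
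$T\times M'$ is (b)-regular over $T\times M$ at a point if and only if $M'$
is (b)-regular over $M$ at the corresponding point. By induction, the
construction applied to $T\times F$ therefore gives the sets
$T\times M^{k-2d}(F)$. The trivializations of Theorem~\ref{thm:main} now
show that
\[
 M^k\cap P_U=\Fr^\sharp\times_\Gamma M^{k-2d}(F).
\]
A stratum meets $P_U$ in a union of connected components of such a bundle.
As $T^*B$ is connected, a nonempty union of components is again a bundle
over $T^*B$. Finally, a stratum is connected and has constant foot type. So
it lies over a single $B$ and is contained in the corresponding $P_U$.
\end{proof}

\subsection{The seams for Abelian groups}
We say that the seams are \caps{homogeneous} if any two points of one seam
are mapped to each other by a type preserving homeomorphism between open
neighborhoods in $P$. If the partition into seams is conical, then the seams
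are homogeneous: move along the ball factor and use that a seam is
connected.

Let $G$ be Abelian, so that $\orb=\{\lam\}$. For a stratum $B$ decompose the
normal representation into isotypic components $N=\bigoplus_iN_i$. Each
$N_i$ belongs to a character $\chi_i$ of $H$, its \caps{weight}. We write
characters additively. The weights are nonzero, are defined up to sign, and
satisfy $\chi_i\neq\pm\chi_j$ for $i\ne j$. Consider the condition
\begin{equation}\tag{W}\label{eq:W}
 \chi_i\notin\textstyle\sum_{j\neq i}\Z\chi_j
 \quad\text{whenever $\chi_i$ has infinite order.}
\end{equation}

\begin{theorem}[Regularity of the seams]\label{thm:abelian}
For a proper action of an Abelian Lie group and any momentum value the
following are equivalent.
\begin{enumerate}[\up (1)]
\item The seams form a Whitney stratification of $P$.
\item The partition into seams is conical.
\item The seams are homogeneous.
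\item Condition \eqref{eq:W} holds for every stratum $B\subset\pi(P)$.
\end{enumerate}
\end{theorem}

\begin{proof}
We know that (1) implies (2) and that (2) implies (3). In the normal form we
have $K=H$ and $W=0$, so the model is $T^*\R^d\times J^{-1}(0)/H$. The first
factor plays no role and is suppressed. Identify $N^*$ with $N$.

A weight has infinite order if and only if its differential
$d\chi_j\in\ho^*$ is nonzero. In that case $N_j$ is a Hermitian vector space
on which $H$ acts by the scalar $\chi_j$. Summing over these $j$, and using
the real inner product, we have
\[
 J(v,w)=\textstyle\sum_j\pair{w_j,\sqrt{-1}\,v_j}\,d\chi_j .
\]
We shall use that a character is trivial on $\bigcap_{j\in I}\ker\chi_j$ if
and only if it lies in $\sum_{j\in I}\Z\chi_j$.

\emph{(4) implies (1).} Consider a point $[0,w]$ and put $L=H_w$. The nearby
points of its seam are the $[0,w']$ with $w'\in N^L$ near $w$. We construct
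a type preserving diffeomorphism of the model which takes $[0,w]$ to
$[0,w']$.

The space $N^L$ is a sum of components $N_i$. Suppose that $N_i\subset N^L$
and that $\chi_i$ has infinite order. Then $\chi_i$ is an integral
combination of the $\chi_j$ with $w_j\neq0$. By \eqref{eq:W} we get
$w_i\ne0$, and so $w_i'\neq0$. Hence there is a complex linear automorphism
of $N_i$ whose cotangent lift takes $(0,w_i)$ to $(0,w_i')$. These lifts
preserve $J$ and all types. Together they take $w$ to a vector $w''$ near
$w$ such that $c:=w'-w''$ is fixed by $L$ and lies in the sum
$N_{\mathrm{fin}}$ of the components with weights of finite order.

Let $H_1$ be the open subgroup generated by $L$ and the identity component
of $H$. It fixes $c$. As $H_w\subset H_1$, the translates of $H_1.w$ by the
finite group $H/H_1$ are disjoint. Choose an $H_1$-invariant smooth function
$\kappa$ on $N$, with compact support, which equals $1$ near $H_1.w$ and
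vanishes near the other translates. It does not depend on $w'$. The vector
field
\[
 y\longmapsto\textstyle\sum_{h\in H/H_1}\kappa(h^{-1}y)\,h.c
\]
on $N$ is $H$-equivariant, takes values in $N_{\mathrm{fin}}$, and equals
$c$ on a fixed ball about $w$. For $w'$ close enough to $w$, its time one
map $\psi$ takes $w''$ to $w'$. The diffeomorphism $(v,y)\mapsto(v,\psi(y))$
is $H$-equivariant and preserves $v$. It also preserves $J$, which does not
involve $N_{\mathrm{fin}}$. This completes the construction.

The sets $M^k$ in the proof of Theorem~\ref{thm:whitney} are preserved by
these diffeomorphisms and by the translations of $T^*\R^d$. So the index $k$
is locally constant along each seam. Each seam is therefore a stratum of the
canonical stratification.

\emph{(3) implies (4).} Suppose that \eqref{eq:W} fails for some
$B\subset\pi(P)$. We first find a weight $\beta$ of infinite order with
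\begin{equation}\label{eq:beta}
 \beta\in\textstyle\sum_{\chi_j\notin\Z\beta}\Z\chi_j .
\end{equation}
If some weight of infinite order equals $k\chi_j$ with $|k|\geq2$, take it
as $\beta$; then $\chi_j\notin\Z\beta$. Otherwise, for a weight $\beta$ of
infinite order no other weight lies in $\Z\beta$, and any $\beta$ that
violates \eqref{eq:W} will do.

Let $N'=N^{\ker\beta}$. This is the sum of the $N_j$ with $\chi_j=k_j\beta$
for an integer $k_j\neq 0$. Let $N''$ be the sum of the other components,
and choose $w\in N''$ with all its components nonzero. By \eqref{eq:beta}
the group $L=H_w$ lies in $\ker\beta$, so it is the kernel of the
representation $N$. Hence all points $[0,w'+w]$ with $w'\in N'$ lie in one
seam, and $H/L$ acts freely near their representatives.

Let $C$ be the set of points whose foot isotropy group contains $\ker\beta$.
It is preserved by type preserving homeomorphisms. Its preimage in
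$J^{-1}(0)$ is $C_0\times N''$, where
\[
 C_0=\big\{(v,w')\in N'\times N':
 \textstyle\sum_jk_j\pair{w'_j,\sqrt{-1}\,v_j}=0\big\}.
\]
This is the zero set of a nondegenerate quadratic form of signature $(n,n)$,
where $n=\dim_{\R}N'\geq2$. So $C_0$ is the cone over
$S^{n-1}\times S^{n-1}$. Its local homology has total rank $3$ at the vertex
and total rank $1$ at all other points. Near the points under consideration
$C_0\times N''\to C$ is a principal $H/L$-bundle, and Euclidean factors only
shift the degrees of local homology. So the local homology of $C$ has total
rank $3$ at $[0,w]$ and total rank $1$ at $[0,w'+w]$ for $w'\neq0$. The
seams are not homogeneous.
\end{proof}

For example, let the circle act on $\C^2$ with weights $0<a<b$, and reduce
at zero. The seams are conical, or Whitney, if and only if $a$ does not
divide $b$. Thus the weights $1,2$ answer the question from \cite{PRS07} in
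the negative.

\subsection{Two non-Abelian examples}

\begin{exx}[Four bodies in space]\label{ex:four}
Let $G=\SO(3)$ act by left multiplication on the space $Q$ of real
$3\times3$ matrices, whose columns are the Jacobi vectors of four bodies.
Take $\orb=\{0\}$. The momentum of $(v,w)$ vanishes if and only if $vw^T$ is
symmetric. The points $[0,w]$ with $w$ of rank at least two form one seam.
Let $C\subset P$ be the set of points of foot type $(\SO(2))$. It is given
by $v=s\,ua^T$ with $s>0$ and $u,a\in S^2$. So $C$ is the quotient by $G$ of
$\R_{>0}\times Y$, where
\[
 Y=\{(u,a,w)\in S^2\times S^2\times Q:wa\in\R u\}/
 \big((u,a,w)\sim(-u,-a,w)\big).
\]
The space $Y$ is a vector bundle over $(S^2\times S^2)/\pm$, hence a
manifold, and the map $w:Y\to Q$ is proper. Say that $C$ is unbranched at
$x\in P$ if every neighborhood $V$ of $x$ contains a neighborhood $V'$ such
that $C\cap V'$ lies in one component of $C\cap V$.

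Let $w_0$ be invertible. The invariant function
$\operatorname{Tr}(vw^T)=s\pair{u,wa}$ has no zero on $C$ near $[0,w_0]$,
and it takes both signs on $C$ arbitrarily close to this point. So $C$ is
not unbranched there.

Let $w_0$ have rank two, and let $a_0$ be a unit vector in its kernel. For
each $u$ the subspace $w_0^{-1}(\R u)$ contains $a_0$. So every point of the
fiber of $Y$ over $w_0$ can be joined within this fiber to the connected set
$(S^2\times\{\pm a_0\})/\pm$. Thus the fiber is connected. For an open ball
$D$ about $w_0$, consider the component of $Y|D$ which contains this fiber.
It is open, so by properness it contains $Y|D'$ for a smaller ball $D'$.
Hence $C$ is unbranched at $[0,w_0]$.

Therefore the seams are not homogeneous, and so they are neither conical nor
Whitney.
\end{exx}

\begin{exx}[A singular seam]\label{ex:sing}
At nonzero momentum a seam need not be a manifold. Let
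$G=\SO(3)\times\SO(3)$, let $H$ be the diagonal $\SO(2)$, and let
$Q=G\times_H\C$ with the standard action of $H$ on $\C$. Let
$\orb=S^2\times S^2$ be a product of spheres of equal radius. Then
$\orb\cap\ann\ho$ is the set where the two heights add up to zero, which is
the suspension of a two-torus. By Lemma~\ref{lem:fiber} the points with
$v=0$ and $w\ne0$ form a seam homeomorphic to
$(\orb\cap\ann\ho)\times\R_{>0}$. Each of its two singular half-lines is a
piece $R_{(L)}$, with $K=H$ and $L=\{e\}$. It is a curve in a symplectic
stratum of dimension six, so it is not coisotropic.
\end{exx}

\section{Spin Calogero-Moser systems}\label{sec:cms}

Calogero-Moser systems were obtained by reduction of free motion in
\cite{KKS78}, and for polar representations in \cite{AKLM03}. The
description of the phase space in \cite[Section 6.4]{Hoc04} assumes that all
configurations in $\mu^{-1}(\orb)$ are regular. We drop this assumption.

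As in \cite{Hoc04}, let $\gu\oplus V$ be a Cartan decomposition of a real
semisimple Lie algebra, and let the connected compact group $G$ act on
$Q=V$. We use the inner product defined by the Killing form and the Cartan
involution to identify vector spaces with their duals. Let $\Sigma\subset V$
be maximal Abelian, with positive restricted roots $\Delta^+$. Then
\[
 V=\Sigma\oplus\textstyle\bigoplus_{\alpha\in\Delta^+}V_\alpha,\qquad
 \gu=Z_{\gu}(\Sigma)\oplus\bigoplus_{\alpha\in\Delta^+}\gu_\alpha,
\]
and for $q\in\Sigma$ the map $\ad(q):V_\alpha\to\gu_\alpha$ is $\alpha(q)$
times an isometry. The orbit space $V/G$ is a closed Weyl chamber. Its
connected strata $B$ are the open faces, and $H=G_q$ is the same for all
$q\in B$; see \cite{Hel78} for this structure theory. If $\Sigma_B$ is the
span of $B$, the normal representation is
\[
 N=(\Sigma\cap\Sigma_B^\perp)\oplus
 \textstyle\bigoplus_{\alpha|B=0}V_\alpha .
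\]

\begin{corollary}
Let $\orb$ be any coadjoint orbit and $P=T^*V\sporb G$.
\begin{enumerate}[\up (1)]
\item For each face $B$, a neighborhood of $\pi^{-1}(B)$ in $P$ is the
symplectic product $T^*B\times(\orb\times T^*N)\spr{0}H$.
\item We have $\pi^{-1}(B)=T^*B\times((\orb\cap\ho^\perp)\times N)/H$, and
on this set the free Hamiltonian reduces to
\[
 \mathcal H(q,p,[\lam,w])=\frac12|p|^2+\frac12|w|^2+
 \frac12\sum_{\alpha\in\Delta^+,\ \alpha|B\neq0}
 \frac{|\lam_\alpha|^2}{\alpha(q)^2}.
\]
\item The reduced flow is complete on every connected symplectic stratum
$S$. An open dense subset of $S$ is a disjoint union of symplectic products
$T^*B\times S'$. Here the faces $B$ all have the same orbit type, and $S'$
is a connected stratum of $\orb\spr{0}H$ whose isotropy groups fix no
nonzero vector of $N$. On these products the Hamiltonian is the function in
{\up(2)} with $w=0$.
\end{enumerate}
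\end{corollary}

\begin{proof}
The space $N$ does not depend on $q\in B$, so $q\mapsto(q,\mathrm{id})$ is a
global section of $\Fr$. Theorem~\ref{thm:main} with the trivial connection
gives (1).

The points of $\pi^{-1}(B)$ are the $H$-orbits of pairs $(q,x)\in B\times V$
with momentum $\lam\in\orb$. Decompose $x$ orthogonally as
$x=p+w+\sum_{\alpha|B\ne0}x_\alpha$ with $p\in\Sigma_B$, $w\in N$ and
$x_\alpha\in V_\alpha$. Up to sign the momentum is
$[q,x]=\sum[q,x_\alpha]$. So $\lam$ determines the $x_\alpha$, and
$|\lam_\alpha|=|\alpha(q)|\,|x_\alpha|$. This gives (2).

The free flow $(q,x)\mapsto(q+sx,x)$ is complete and preserves momenta and
isotropy groups. The rest of (3) follows from Theorem~\ref{thm:dense}, since
$P_B=T^*B\times\orb\spr{0}H$.
\end{proof}

Thus every symplectic stratum is a completion of spin Calogero-Moser systems
whose potentials are formed with the roots restricted to a face. The points
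added in the completion are the collisions, and $w$ is the momentum with
which the system crosses the smaller face.

\end{document}
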